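\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand\bB{{\mathbf B}}
\newcommand\bC{{\mathbf C}}
\newcommand\bG{{\mathbf G}}
\newcommand\bH{{\mathbf H}}
\newcommand\bI{{\mathbf I}}
\newcommand\bL{{\mathbf L}}
\newcommand\bS{{\mathbf S}}
\newcommand\bT{{\mathbf T}}
\newcommand\bU{{\mathbf U}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\Fq{{\mathbb F}_q}
\newcommand\Gsc{\bG_{\mathrm{sc}}}
\newcommand\Lsc{\bL_{\mathrm{sc}}}
\newcommand\tE{{\tilde E}}
\newcommand\tK{{\tilde K}}
\newcommand\tPi{{\tilde\Pi}}
\newcommand\inv{^{-1}}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\PSO{PSO}
\DeclareMathOperator\Or{O}
\DeclareMathOperator\diag{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
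\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\subjclass[2020]{20G15, 20G40}
\title[Frobenius-stable complements]{Frobenius-stable complements in
centralisers of semisimple elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Digne and Michel proved that the centraliser of a semisimple element of a
connected reductive group splits over its identity component. For a rational
element of a group over $\Fq$, we show that the splitting cannot always be
defined over $\Fq$, and we find the optimal field of definition. If the
Frobenius endomorphism has order $\delta$ on the Dynkin diagram, an extension
of degree the $2$-part of $\delta$ suffices. For odd $q$ this is best possible
for every $\delta$.

For quasi-simple groups and for adjoint groups no extension is needed, and the
complement can be made to preserve a rational pinning. For quasi-simple groups
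we also split the fixed points of quasi-semisimple outer automorphisms.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $s$ is a semisimple element of a connected reductive group $\bG$,
and the ground field $k$ is algebraically closed of characteristic $p\ge0$.
We put $\bC=C_\bG(s)$ and consider the sequence
$$1\to\bC^0\to\bC\to A\to1.\eqno(*)$$
By a \emph{complement} in an algebraic group we mean a subgroup which maps
isomorphically onto the group of components. When $k=\overline{\mathbb F}_q$,
a \emph{Frobenius root} is an endomorphism of $\bG$ some power of which is a
Frobenius endomorphism.

Digne and Michel \cite[Theorems 1.1 and 1.2]{DM} proved that $\bC$ has a
complement, and that $\bC^F$ splits over $\bC^{0F}$ for any Frobenius root $F$
stabilising $\bC$. Their two splittings are constructed separately. One would
like a single $F$-stable complement $A_0$. For a Frobenius endomorphism this
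means that $(*)$ splits over $\Fq$, and it gives
$\bC^{F^n}=\bC^{0F^n}\rtimes A_0^{F^n}$ for all $n$ at once. Such a complement
does not always exist. Our main result says exactly how far the field has to be
extended.

\begin{theorem}\label{optimal}
Let $q$ be a prime power and let $\delta,d$ be positive integers. The following
are equivalent.
\begin{enumerate}
\item[(i)] For every connected reductive group $\bG$ over $\Fq$ whose Frobenius
endomorphism $F$ has order $\delta$ on the Dynkin diagram, and every semisimple
$s\in\bG^F$, the group $C_\bG(s)$ has an $F^d$-stable complement.
\item[(ii)] Either $q$ is even or $\delta/\gcd(\delta,d)$ is odd.
\end{enumerate}
\end{theorem}

In particular $(*)$ splits over $\Fq$ for all rational $s$ when $\bG$ is split.
The positive half of Theorem \ref{optimal} comes from the next statement. A
\emph{power map} of an abelian group is a map $x\mapsto x^u$ with $u\in\BZ$.

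\begin{theorem}\label{subgroup}
Let $F$ be a Frobenius root stabilising $\bC$, and let $E$ be an $F$-stable
subgroup of $A$ with Sylow $2$-subgroup $E_2$. Assume that some odd power of $F$
acts on $E_2$ as a power map, or that $|E_2|\le4$. Then some $F$-stable subgroup
of $\bC$ maps isomorphically onto $E$.
\end{theorem}

The case $E=A^F$ is \cite[Theorem 1.2]{DM}. The construction also gives
\cite[Theorem 1.1]{DM}, and it needs no type by type computation.

More holds when the quasi-simple factors are not glued along their centres. A
\emph{pinning} consists of a Borel subgroup, a maximal torus in it, and a
non-trivial element of each simple root subgroup.

\begin{theorem}\label{pinned}
Assume that the derived subgroup of $\bG$ is a direct product of quasi-simple
groups, for instance that $\bG$ is quasi-simple or adjoint. Let $F$ be a
Frobenius root stabilising $\bC$. Then $\bC$ has an $F$-stable complement which
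preserves an $F$-stable pinning of $\bC^0$.
\end{theorem}

Recall that an automorphism is \emph{quasi-semisimple} if it stabilises a Borel
subgroup and a maximal torus in it.

\begin{theorem}\label{outer}
Let $\sigma$ be a quasi-semisimple automorphism of a quasi-simple group $\bG$.
Then $\bG^\sigma$ has a complement. If a Frobenius root $F$ stabilises
$\bG^\sigma$, the complement can be chosen $F$-stable.
\end{theorem}

Theorem \ref{outer} fails for semisimple groups, see Remark \ref{nonsplit}. For
an individual triple $(\bG,F,s)$ with $\delta$ even, our conditions for an
$F$-stable complement are only sufficient.

Frobenius-stable complements were obtained for adjoint groups of type $D$ by
Cabanes and Sp\"ath \cite[Theorem A]{CS}. Over an algebraically closed field, Li
\cite[Theorem D]{Li} gave another proof that $(*)$ splits. He showed that the
complement can be made to preserve a pinning if $\bG$ is quasi-simple or
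adjoint, or has no factor of type $B_{2m}$ or $C_{2m}$, but not in general. What
Theorem \ref{pinned} adds to this is the compatibility with $F$.

Two ingredients below have antecedents. The passage to a Levi subgroup of type
$A$ is an idea which Borel, Friedman and Morgan \cite{BFM} use for almost
commuting elements in compact groups. The doubled group of Subsection
\ref{markings} is a way of imposing, on a whole subgroup at once, condition
$(\flat)$ of \cite{DM} and the similar normalisation of \cite{Li}.

\section{Lifting over an algebraically closed field}
We fix a Borel subgroup $\bB$ of $\bC^0$ and a maximal torus $\bT\subset\bB$.
Then $\bT$ is a maximal torus of $\bG$ containing $s$. We write $\Phi$, $W$ and
$\bU_\alpha$ for the roots, the Weyl group and the root subgroups of $\bG$, and
$J\subset\Phi$ for the simple roots of $\bC^0$ defined by $\bB$. As in
\cite[Proposition 2.1]{DM}, we identify $A$ with
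$\{w\in W\mid w(s)=s,\ w(J)=J\}$.

A \emph{lift} of a subgroup $E\subset A$ is a subgroup of $N_\bG(\bT)$ mapping
isomorphically onto $E$. We write $\dot e$ for its element above $e$. Lifts lie
in $\bC$ and normalise $\bB$, and a lift of $A$ is a complement. A
\emph{symmetry} is a bijective endomorphism of the algebraic group $\bG$ which
stabilises $\bC$, $\bB$ and $\bT$. It acts on $A$ and permutes the root
subgroups. Our aim in this section is to find $\bT$-conjugacy classes of lifts
which are stable under symmetries.

We use two known facts. Let $\pi:\Gsc\to\bG$ be the simply connected cover of
the derived subgroup, and let $Z$ be its kernel, a central subgroup of order
prime to $p$. By \cite[9.16 and 8.2]{St}, bijective endomorphisms of $\bG$ lift
to bijective endomorphisms of $\Gsc$, and a quasi-semisimple automorphism of
$\Gsc$ has connected fixed points. Hence, if $s\in\pi(\tilde s)Z(\bG)^0$, the
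map $\pi(g)\mapsto[g,\tilde s]=g\tilde sg\inv\tilde s\inv$ induces an injective
morphism
\begin{equation}\label{iota}
\iota:A\to Z,
\end{equation}
independent of the choice of $\tilde s$. In particular $A$ is abelian, of order
prime to $p$.

An \emph{extended basis} $\tPi$ of $\Phi$ is a basis together with the negative
of the highest root of each irreducible component. In each component its
elements, the \emph{nodes}, satisfy up to a scalar a single linear relation
$\sum m_\alpha\alpha=0$. The \emph{marks} $m_\alpha$ are positive integers, and
the added node has mark $1$. For irreducible $\Phi$, the stabiliser of $\tPi$ in
$W$ acts simply transitively on the nodes of mark $1$. The second fact is
\cite[1.5 and 3.14]{Bo}, recalled in \cite[Section 2]{DM}:
\begin{equation}\label{alcove}
\text{there is an $A$-stable extended basis $\tPi$ containing $J$.}
\end{equation}

\subsection{Reduction to type $A$}
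Fix a subgroup $E\subset A$. Let $\bS=(\bT^E)^0$ and $\bL=C_\bG(\bS)$, a Levi
subgroup. Representatives of $E$ centralise $\bS$, so $E$ lies in the Weyl group
of $\bL$. Let $\pi_\bL:\Lsc\to\bL$ be the simply connected cover of the derived
subgroup of $\bL$.

\begin{lemma}\label{levi}
We have $\Lsc=\prod_i\SL_{n_i}$, and the image of $E$ in the Weyl group of the
$i$-th factor is generated by an $n_i$-cycle. Let $K_i$ be the kernel of the map
from $E$ to this Weyl group. There are characters $\chi_i:E\to k^\times$ with
kernel $K_i$ such that, for every $e\in E$, the family of scalar matrices
$(\chi_i(e))_i$ lies in $\ker\pi_\bL$.
\end{lemma}
\begin{proof}
The sum of the positive coroots of $\bC^0$ is fixed by $E$, so it is a
cocharacter of $\bS$. It is orthogonal to no root of $\bC^0$. Hence no root of
$\bL$ is trivial on $s$. By \eqref{alcove} applied to $\bL$, the group $E$
stabilises an extended basis of each irreducible component of the root system of
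$\bL$.

A cocharacter fixed by $E$ is orthogonal to all roots of $\bL$. So $E$ fixes no
non-zero vector in the span of the coroots of $\bL$, nor, by duality, in the
span of the roots. Thus the nodes in any $E$-orbit add up to zero. It follows
that $E$ is transitive on the nodes of each component and that all marks are
$1$. The component is therefore of type $A_{n-1}$ for some $n$. The stabiliser
of its extended basis is generated by an $n$-cycle, and $E$ maps onto it.

We take the preimage of $\bT$ to be the product of the diagonal tori $\bT_i$.
Write $s\in\pi_\bL(t)Z(\bL)^0$ with $t=(t_i)_i\in\prod\bT_i$. For $e\in E$ the
element $e(t)t\inv$ lies in $\ker\pi_\bL$, so it is a family of scalars
$\chi_i(e)$. Each $\chi_i$ is a character. Its kernel is $K_i$ because $t_i$ has
distinct eigenvalues.
\end{proof}

\subsection{Markings}\label{markings}
In this subsection and the next we write $E$ additively. Decompose it into
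cyclic groups of prime power order, and embed each factor of even order in a
cyclic group of twice that order. We obtain an abelian group $\tE\supset E$ such
that
$$2\tE=E\qquad\text{and}\qquad\tE[2]=E[2],$$
where $[2]$ denotes the $2$-torsion.

\begin{definition}
A \emph{marking} assigns to each subgroup $K\subset E$ with $E/K$ cyclic a
subgroup $\tK\subset\tE$ such that $\tK\cap E=K$ and $\tE/\tK$ is cyclic, of odd
order if $E/K$ has odd order. The marking is \emph{invariant} under an
automorphism $\gamma$ of $E$ if $\gamma$ extends to an automorphism
$\tilde\gamma$ of $\tE$ such that $\tilde\gamma(\tK)=\widetilde{\gamma(K)}$ for
all $K$.
\end{definition}

\begin{lemma}\label{invariant}
\begin{enumerate}
\item[(i)] If an odd power of an automorphism $\gamma$ of $E$ is a power map on
$E_2$, there is a $\gamma$-invariant marking. In particular markings exist.
\item[(ii)] If $E_2$ is cyclic or has order $4$, there is a marking invariant
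under all automorphisms of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E'$ be the odd part of $E$. A marking of $E_2$ gives one of $E$ by sending
$K\times K'$ to $\tK\times K'$, for $K\subset E_2$ and $K'\subset E'$. So we may
assume that $E$ is a $2$-group. For $K=E$ we take $\tK=\tE$.

(i) The bijective power maps form a central $2$-subgroup of the automorphism
group of $E$. So $\gamma$ is the product of a power map and an automorphism
$\phi$ of odd order. The power map extends to a power map of $\tE$, which
stabilises every subgroup. It thus suffices to treat $\phi$.

Let $x_j$ be generators of the cyclic factors of $\tE$, and choose $y_j$ with
$2y_j=\phi(2x_j)$. Then $x_j\mapsto y_j$ defines an endomorphism $\tilde\phi$
extending $\phi$. It is injective on $\tE[2]=E[2]$, hence bijective. After
replacing it by a suitable power we may assume that it has odd order.

Let $K\ne E$ have cyclic quotient, and let $\Gamma$ be its stabiliser in
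$\langle\tilde\phi\rangle$. Since $\Gamma$ has odd order, it acts trivially on
the cyclic $2$-group $E/K$. Take a complex character of $E$ with kernel $K$,
extend it to $\tE$, and average the extension over $\Gamma$ in the character
group, which is a $2$-group. This gives a $\Gamma$-fixed extension, and we let
$\tK$ be its kernel. Do this for one $K$ in each
$\langle\tilde\phi\rangle$-orbit, and transport by $\tilde\phi$.

(ii) If $E$ is cyclic, take $\tK=K$ for $K\neq E$. Otherwise $\tE=(\BZ/4)^2$.
Let $x_1,x_2$ be a basis and put $x_3=-x_1-x_2$. Assign $\langle x_j\rangle$ to
$\langle2x_j\rangle$. This marking is invariant, since every permutation of
$x_1,x_2,x_3$ is induced by an automorphism of $\tE$.
\end{proof}

\subsection{The lifts attached to a marking}
\begin{proposition}\label{lifts}
Each marking of $E$ determines a $\bT$-conjugacy class of lifts of $E$ contained
in the derived subgroup of $\bL$. This class is stable under every symmetry
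which stabilises $E$ and leaves the marking invariant.
\end{proposition}
\begin{proof}
We use the notation of Lemma \ref{levi}. Extend $\chi_i$ from $E/K_i$ to a
character $\tilde\chi_i$ of the cyclic group $\tE/\tK_i$. It is faithful, since
$E/K_i=2(\tE/\tK_i)$ contains all the elements of prime order. For $e\in E$, let
$P_i(e)$ be the permutation matrix of the image of $e$ in the $i$-th Weyl group.
Define a morphism $\tau_i:\tE\to\GL_{n_i}$ by
$$\tau_i(x)=\tilde\chi_i(x)\,P_i(2x).$$

Its image lies in $\SL_{n_i}$. Indeed, if $n_i$ is odd, both factors have
determinant $1$. If $n_i$ is even, then $\chi_i^{n_i/2}$ and $\det P_i$ both
equal the unique character of order $2$ of $E/K_i$, so that
$$\det\tau_i(x)=\chi_i(2x)^{n_i/2}\det P_i(2x)=1.$$
The kernel of $\tau_i$ is $\tK_i$.

Let $\tau=(\tau_i)_i:\tE\to\Lsc$. Then $\tau(x)$ represents the element $2x$ of
the Weyl group. If $2x=0$, then $x\in E$ and
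$\tau(x)=(\chi_i(x))_i\in\ker\pi_\bL$. Hence $E_0=\pi_\bL(\tau(\tE))$ is a lift
of $E$.

We next show that $\tau_i$ is characterised up to $\bT_i$-conjugacy by two
properties: it has kernel $\tK_i$, and $\tau_i(x)$ represents the $i$-th
component of $2x$ for all $x$. Such a morphism is determined by its value on a
generator of $\tE/\tK_i$, and this value represents a given $n_i$-cycle $c$. The
map $t\mapsto t\,c(t)\inv$ has finite kernel on $\bT_i$, so it is onto. Thus all
representatives of $c$ in $\SL_{n_i}$ are $\bT_i$-conjugate, which proves the
claim. In particular the class of $E_0$ depends only on the marking.

Let $\gamma$ be a symmetry as in the statement. It stabilises $\bS$ and $\bL$,
and lifts to a bijective endomorphism of $\Lsc$ which permutes the factors. We
have $K_{\gamma(i)}=\gamma(K_i)$. Put
$\tau'=\gamma\circ\tau\circ\tilde\gamma\inv$. Then $\tau'(x)$ represents $2x$,
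and the component of $\tau'$ of index $\gamma(i)$ has kernel
$\tilde\gamma(\tK_i)=\tK_{\gamma(i)}$. So $\tau'$ is conjugate to $\tau$ under
$\prod\bT_i$, and $\gamma(E_0)$ is $\bT$-conjugate to $E_0$.
\end{proof}

\subsection{Case of quasi-simple groups}
Here $\bG$ is quasi-simple and $\tPi$ is as in \eqref{alcove}. Let
$\Sigma\subset\Phi$ be $E$-stable. We say that a lift of $E$ is \emph{pinned on}
$\Sigma$ if $\dot e$ centralises $\bU_\alpha$ whenever $e\in E$ fixes
$\alpha\in\Sigma$. Equivalently, the lift permutes some family
$(u_\alpha)_{\alpha\in\Sigma}$ with $1\ne u_\alpha\in\bU_\alpha$. This property
is preserved by $\bT$-conjugation.

\begin{proposition}\label{canonical}
There is a $\bT$-conjugacy class of lifts of $A$ which are pinned on $J$, and
which is stable under all symmetries.
\end{proposition}

We prove this type by type, after two lemmas.

\begin{lemma}\label{laced}
If $\Phi$ is simply laced and $E$ has prime order, the lifts of Proposition
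\ref{lifts} are pinned on $\Phi$.
\end{lemma}
\begin{proof}
If a non-trivial element of $E$ fixes $\alpha$, then $\alpha^\vee$ is a
cocharacter of $\bS$. So $\alpha$ is orthogonal to every root $\beta$ of $\bL$.
As $\Phi$ is simply laced, $\bU_\alpha$ commutes with each $\bU_\beta$. It
therefore commutes with the derived subgroup of $\bL$, which contains the lift.
\end{proof}

In types $B$, $C$ and $D$ the extended Dynkin diagrams show the following.
\begin{equation}\label{fixednodes}
\text{If $1\neq a\in A$ fixes a node $\alpha\in\tPi$, then $a^2=1$ and
$m_\alpha=2$.}
\end{equation}
Indeed all marks are $1$ or $2$, and $a$ fixes no node of mark $1$. Elements of
order $4$ occur only in type $D_{2r+1}$, where they reverse the chain of the
$2r-2$ nodes of mark $2$.

Part (ii) of the next lemma is a case of \cite[Theorem B]{Li}; we include a
short proof.

\begin{lemma}\label{adjoint}
Let $\bG$ be adjoint of type $B$, $C$ or $D$.
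\begin{enumerate}
\item[(i)] Two lifts of $E$ are $\bT$-conjugate if their elements above $e$ act
in the same way on $\bU_\alpha$ whenever $e\in E$ fixes $\alpha\in\tPi$.
\item[(ii)] There is a lift of $E$ which is pinned on $\tPi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the sum of the root spaces indexed by $\tPi$, with a basis
$(v_\alpha)$ of root vectors. The preimage of $E$ in $N_\bG(\bT)$ acts
faithfully on $V$. This identifies $\bT$ with the group of diagonal
transformations $(x_\alpha)$ such that $\prod x_\alpha^{m_\alpha}=1$. So every
diagonal transformation is a scalar multiple of an element of $\bT$.

(i) On the span of each $E$-orbit, the two lifts give monomial representations
induced from the same character of a stabiliser. They are therefore conjugate by
a diagonal transformation, hence by an element of $\bT$.

(ii) Take any lift, which exists by Proposition \ref{lifts}, and write
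$\dot e\,v_\alpha=c_\alpha v_{e(\alpha)}$. The product of the $c_\alpha$ over an
$\langle e\rangle$-orbit of length $l$ is the scalar by which $\dot e^l$ acts on
the corresponding root spaces. It is $1$ if $e^l=1$. Otherwise, by
\eqref{fixednodes}, it is $\pm1$ and the marks in the orbit are $2$. Thus
$\prod c_\alpha^{m_\alpha}=1$, and exactly one element of $\dot e\bT$ permutes
the $v_\alpha$. As $e$ varies, these elements form the required lift.
\end{proof}

If $A$ is cyclic, Lemma \ref{invariant}(ii) and Proposition \ref{lifts} give a
class of lifts of $A$ stable under all symmetries. We call it the
\emph{standard} class. We may assume $A\ne1$, which excludes $G_2$, $F_4$ and
$E_8$.

\subsubsection{Type $A_n$}
The group $A$ is cyclic and acts freely on $\tPi$. So the standard class is
pinned on $J$.

\subsubsection{Types $E_6$, $E_7$, and $D_n$ with $|A|=2$}
The standard class is pinned on $J$ by Lemma \ref{laced}.

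\medskip
In the remaining cases \eqref{iota} shows that $p\ne2$ and that $\bG$ is
adjoint. By Lemma \ref{adjoint}, the lifts of $A$ pinned on $\tPi$ form a single
class. We show that it is stable under symmetries.

\subsubsection{Type $B_n$, $n\geq3$}
Here $\bG=\SO_{2n+1}$, and $A$ is generated by the reflection in a short root
$\varepsilon$. Let $r$ be an orthogonal reflection exchanging the weight lines
of weights $\pm\varepsilon$. Then $\{1,-r\}$ is a lift of $A$. It is pinned on
$\Phi$, because $-r$ is a scalar on the orthogonal of these two lines. Its image
under a symmetry is again pinned on $\Phi$, so lies in the same class.

\subsubsection{Type $C_n$, $n\ge2$}
The group $A$ has order $2$ and fixes at most one node. By Lemma
\ref{adjoint}(i) there are at most two classes of lifts. A symmetry permutes
them and fixes the standard one, so it fixes them all.

\subsubsection{Type $D_n$ with $|A|=4$}
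We claim that a lift of $A$ is pinned on $\tPi$ if and only if each of its
subgroups of order $2$ is pinned on $\Phi$. The latter condition is sufficient
by \eqref{fixednodes}. Conversely, a subgroup of order $2$ pinned on $\tPi$ is,
by Lemma \ref{adjoint}(i), conjugate to a lift as in Lemma \ref{laced}, so it is
pinned on $\Phi$. The condition is preserved by symmetries, and this ends the
proof of Proposition \ref{canonical}.\qed

\subsection{Case of outer automorphisms}
\begin{proposition}\label{outerclass}
Let $\bG$ be quasi-simple, let $\sigma$ be a non-inner quasi-semisimple
automorphism, and let $\bH=\bG^\sigma$. There is an $\bH^0$-conjugacy class of
complements in $\bH$ which is stable under every bijective endomorphism of $\bG$
stabilising $\bH$.
\end{proposition}

Since $\Gsc^\sigma$ is connected, we have $\bH^0=\pi(\Gsc^\sigma)$, and
$\pi(g)\mapsto g\inv\sigma(g)$ embeds $\bH/\bH^0$ in $Z/(1-\sigma)Z$. This group
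has order at most $2$. It is trivial unless $p\neq2$, the type is $A_{2n-1}$ or
$D_n$, and $\sigma$ has order $2$ on the Dynkin diagram. So we assume that we
are in this case and that $\bH\ne\bH^0$. Then $\sigma$ is semisimple, and the
complements are generated by the involutions of $\bH\setminus\bH^0$.

The group $\bH\cap Z(\bG)$ has order at most $2$. If it is not contained in
$\bH^0$, it is a complement with the required stability. We thus assume also
that $\bH\cap Z(\bG)\subset\bH^0$.

\subsubsection{Type $A_{2n-1}$, $n\ge2$}
Here $\Gsc=\SL(V)$ and $-1\in Z$. We have $\sigma(g)=(g^*)\inv$, where $g^*$ is
the adjoint for a non-degenerate bilinear form whose asymmetry is semisimple.
In terms of the eigenspaces $V_\lambda$ of the asymmetry, the isometry group is
$$\bI=\Or(V_1)\times\Sp(V_{-1})\times\prod_{\{\lambda,\lambda\inv\}}
\GL(V_\lambda).$$
The group $\bH$ is the image of the set of $zh\in\SL(V)$ with $h\in\bI$ and $z$
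a scalar such that $z^2\in Z$. If $\det h=1$, then $z$ maps to
$\bH\cap Z(\bG)$, so $zh$ maps to $\bH^0$. Hence an element of
$\bH\setminus\bH^0$ has $\det h=-1$. Then $V_1\ne0$, and for every reflection
$r\in\Or(V_1)$ the element $zr$ maps to an involution of $\bH\setminus\bH^0$.
These involutions are conjugate under $\SO(V_1)$.

We claim that they are the only elements of $\bH\setminus\bH^0$ of the form
$\pi(z'r')$, with $z'$ a scalar and $r'$ an involution of $V$ whose
$(-1)$-eigenspace is a line. For such an element $r'^*r'$ is a scalar. It equals
$1$, because $r'^*$ and $r'$ have the same eigenvalues and $\dim V\ge4$. So $r'$
lies in $\bI$, and is a reflection in $\Or(V_1)$. The scalar $z'/z$ lies in
$\SL(V)$ and maps to $\bH\cap Z(\bG)\subset\bH^0$. Thus it lies in $Z\,\bI$,
hence in $\pm Z=Z$, which proves the claim.

A bijective endomorphism of $\SL(V)$ is a product of an inner automorphism, a
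power of the transpose-inverse and a field endomorphism. It therefore preserves
this description, and the class is stable.

\subsubsection{Type $D_n$, $n\geq4$}
Using triality if $n=4$, we may assume that $\bG$ is $\SO(V)$ or $\PSO(V)$, and
that $\sigma$ is conjugation by a semisimple $t\in\Or(V)$ of determinant $-1$.
Its eigenspaces $V_1$ and $V_{-1}$ have odd dimension. So $C_{\Or(V)}(t)$ is
generated by its identity component, $-1$ and $t$, and $-1$ is not in the
identity component. Our assumption on the centre thus forces $\bG=\PSO(V)$. The
set $\bH\setminus\bH^0$ is the image of $\{g\in\SO(V)\mid gt=-tg\}$, so
$\dim V_\lambda=\dim V_{-\lambda}$ for all $\lambda$.

Let $\zeta^2=-1$ and $\epsilon=\pm1$. An element $g\in\Or(V)$ with $gt=-tg$ and
$g^2=\epsilon$ amounts to the following data:
\begin{itemize}
\item an isometry $V_1\to V_{-1}$;
\item an isomorphism $V_\lambda\to V_{-\lambda}$ for each set
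$\{\pm\lambda^{\pm1}\}$ with $\lambda^4\ne1$;
\item a non-degenerate $\epsilon$-symmetric form $(v,gw)$ on $V_\zeta$.
\end{itemize}
These contribute $-\epsilon$, $1$ and $(-1)^m$ respectively to $\det g$, where
$m=\dim V_\zeta$. So $\det g=1$ exactly when $\epsilon=-(-1)^m$. For this
$\epsilon$ the data exist, and they form one orbit under $C_{\Or(V)}(t)$. Since
$-1$ and $t$ centralise the image of $g$ in $\bG$, the involutions of
$\bH\setminus\bH^0$ form a single $\bH^0$-class. This proves Proposition
\ref{outerclass}.\qed

\begin{remark}\label{nonsplit}
For semisimple $\bG$ the group $\bG^\sigma$ may have no complement. Let $p\ne2$
and $\bG=\SL_2^3/Z$, where $Z$ consists of the triples of signs with product
$1$. Let $t=\diag(\zeta,-\zeta)$ with $\zeta^2=-1$, and put
$\sigma(g_1,g_2,g_3)=(tg_1t\inv,g_3,tg_2t\inv)$. The identity component of
$\bG^\sigma$ is the image of the diagonal triples $(t_1,t_2,t_2)$. There is
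exactly one other component, since $Z/(1-\sigma)Z$ has order $2$ and the image
of $(n,n,n)$ is fixed for any antidiagonal $n$. Every triple
$(t_1n,t_2n,t_2n)$ has square $(-1,-1,-1)\notin Z$, so this component contains
no involution.
\end{remark}

\section{Groups over finite fields}
From now on $k=\overline{\mathbb F}_q$ and $F$ is a Frobenius root. We use the
Lang--Steinberg theorem \cite[10.1]{St} in the following form. If an $F$-stable
connected subgroup acts transitively on a non-empty set carrying a compatible
action of $F$, then $F$ has a fixed point on this set. In particular, when $\bC$
is $F$-stable we can choose $\bB$ and $\bT$ to be $F$-stable. Then $F$ is a
symmetry.

\subsection{Proof of Theorems \ref{subgroup}, \ref{pinned} and \ref{outer}}
\begin{proof}[Proof of Theorem \ref{subgroup}]
By Lemma \ref{invariant}, $E$ has an $F$-invariant marking. The class of lifts
attached to it is $F$-stable by Proposition \ref{lifts}. Since $\bT$ is
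connected, this class has an $F$-stable member.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinned}]
Let $\bG'$ be the derived subgroup, and write $s\in s'Z(\bG)^0$ with
$s'\in\bG'$. Then $\bC\cap\bG'=C_{\bG'}(s')$ is $F$-stable and has the same
group of components and the same root subgroups as $\bC$. So we may assume
$\bG=\bG'$. Now $\bC$ is a direct product of centralisers in the quasi-simple
factors, which $F$ permutes. For an orbit of length $l$ it suffices to treat one
factor with $F^l$, and to transport the result by $F$. So we may assume that
$\bG$ is quasi-simple.

Consider the pairs $(A_0,(u_\alpha)_{\alpha\in J})$, where $A_0$ belongs to the
class of Proposition \ref{canonical} and permutes the elements
$1\neq u_\alpha\in\bU_\alpha$. They form a non-empty $F$-stable set, and it is
enough to show that $\bT$ is transitive on it.

Two families permuted by the same $A_0$ differ by an element
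$x\in(k^\times)^J$ which is constant on $A$-orbits. Such an $x$ can be written
$\prod_{a\in A}a(y)$ with $y\in(k^\times)^J$. As $J$ is linearly independent,
$y=(\alpha(t))_{\alpha\in J}$ for some $t\in\bT$. Then $\prod_{a\in A}a(t)$
centralises $A_0$ and sends the first family to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outer}]
If $\sigma$ is inner, it is conjugation by a semisimple element, and we apply
Proposition \ref{canonical} and Theorem \ref{pinned}. Otherwise we apply
Proposition \ref{outerclass}, and then the Lang--Steinberg theorem to
$(\bG^\sigma)^0$. The two propositions hold over any algebraically closed field.
\end{proof}

\subsection{A centraliser with no $F$-stable complement}
Let $q$ be odd and let $\zeta\in k$ have order $4$. Of the linear and unitary
Frobenius endomorphisms of $\SL_4$ over $\Fq$, one acts trivially on the centre
and the other acts on it by inversion. Call them $F_+$ and $F_-$ respectively,
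and let $F_0$ be the standard Frobenius endomorphism of $\SL_2$. On
$\Gsc=\SL_4^6\times\SL_2$ define
$$F(g_1,\ldots,g_7)=(F_+g_1,\ F_+g_2,\ F_-g_3,\ F_-g_4,\ F_+g_6,\ F_+g_5,\
F_0g_7).$$
It has order $2$ on the Dynkin diagram. Let $Z$ be the group of central elements
$$u=(\zeta^x,\ \zeta^{x+z},\ \zeta^y,\ \zeta^{y+z},\ \zeta^{x+y},\
\zeta^{x-y},\ \zeta^z),\qquad x,y,z\in\BZ/4,\quad2z=0.$$
We regard the coordinates $x,y,z$ as morphisms $Z\to\BZ/4$. The endomorphism $F$
acts on $Z$ by $(x,y,z)\mapsto(x,-y,z)$, so it descends to $\bG=\Gsc/Z$.

The class of $\SL_4$ with characteristic polynomial $X^4+1$ is stable under
$F_+$ and $F_-$, so each of them has a fixed point in it. Hence there is an
$F$-fixed $\tilde s=(t_1,\ldots,t_7)$ such that $t_1,\ldots,t_6$ have
characteristic polynomial $X^4+1$, $t_5=t_6=t_1$, and $t_7$ has characteristic
polynomial $X^2+1$. Let $s\in\bG^F$ be its image.

\begin{proposition}\label{counter}
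For every odd $m$, the group $C_\bG(s)$ has no $F^m$-stable complement.
\end{proposition}
\begin{proof}
Since $F^m$ is the endomorphism given by the same construction over
$\mathbb F_{q^m}$, we may assume $m=1$. The centraliser of $t_j$ is a maximal
torus $\bT_j$, and $t_j$ is conjugate to each of its multiples by a central
element. So the map $\iota$ of \eqref{iota} is an isomorphism $A\to Z$. It
commutes with $F$.

Suppose that there is an $F$-stable complement, and let $\tilde A$ be its
preimage in $\Gsc$. Then $\iota(g)=[g,\tilde s]$ defines a surjective morphism
$\tilde A\to Z$ with kernel $Z$. In particular commutators in $\tilde A$ lie in
$Z$ and are bimultiplicative. Choose $a,b,c\in\tilde A$ whose images under
$\iota$ have coordinates $(1,0,0)$, $(0,1,0)$ and $(0,0,2)$. Then $c^2\in Z$,
and there are $u_a,u_b,u_c\in Z$ with
$$F(a)=au_a,\qquad F(b)=b\inv u_b,\qquad F(c)=cu_c.$$
Put $w=[b,c]$. We have $w^2=1$, so $b^2$ commutes with $c$.

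Let $j\le5$, and let $g\in\tilde A$ satisfy $\iota(g)_j=1$, that is,
$g_j\in\bT_j$. Take $h=a$ if $j=1,2,5$ and $h=b$ if $j=3,4$. Then
$[h_j,t_j]=\zeta$, so $h_j$ acts on $\bT_j$ as a $4$-cycle. If
$[h,g]_j=\zeta^l$, then $g_jt_j^{-l}$ commutes with $h_j$, and so is central.
As $F$ fixes $\tilde s$ and $t_j^4=-1$, we deduce for such $g$:
\begin{align}
F(g)_j&=g_j&&\text{if $j=1,2$},\label{linear}\\
(gF(g))_j&=t_j^{2l}=[b,g]_j&&\text{if $j=3,4$ and $l$ is even},
\label{unitary}\\
F^2(g)_5&=g_5&&\text{if $j=5$}.\label{swapped}
\end{align}

We first show that $z(w)=0$. We have $F([a,b])=[a,b]\inv$, whence
$2x([a,b])=0$. The first components of $b$ and $c$ lie in $\bT_1$, so $x(w)=0$.
The second components of $b$ and $a^2c$ lie in $\bT_2$, so $x+z$ vanishes on
$[b,a^2c]=[a,b]^{-2}w$. Together these give $z(w)=0$.

Apply \eqref{linear} to $g=c$ with $j=1$, and to $g=a^2c$ with $j=2$. We get
$x(u_c)=0$ and $(x+z)(u_a^2u_c)=0$. Hence
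$$z(u_c)=2x(u_a).$$
Apply \eqref{unitary} to $g=c$ with $j=3$, and to $g=b^2c$ with $j=4$. In both
cases $[b,g]=w$, so $l$ is even. We get
$$y(c^2u_c)=y(w)\qquad\text{and}\qquad(y+z)(c^2u_b^2u_c)=(y+z)(w).$$
Subtracting gives $2y(u_b)+z(c^2)+z(u_c)=0$. Now $c_7\in\SL_2$ is conjugate to
$-c_7$, so $c_7^2=-1$, that is, $z(c^2)=2$. Therefore
$$2x(u_a)+2y(u_b)=2.$$

Finally apply \eqref{swapped} to $g=ab\inv$. We have
$F^2(g)=g\cdot u_aF(u_a)\,u_bF(u_b)\inv$, so $x+y$ vanishes on
$u_aF(u_a)\,u_bF(u_b)\inv$. This reads $2x(u_a)+2y(u_b)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{optimal}}
Assume (ii). If $q$ is even then $A$ has odd order, and Theorem \ref{subgroup}
applies with $E=A$. Otherwise $m=\delta/\gcd(\delta,d)$ is odd. The endomorphism
$F^{dm}$ acts trivially on the Dynkin diagram, so it raises the elements of the
centre of $\Gsc$ to the power $q^{dm}$. Since $F(s)=s$, the embedding $\iota$ of
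\eqref{iota} commutes with $F$. Thus the odd power $(F^d)^m$ acts on $A$ as a
power map, and Theorem \ref{subgroup} applies to $F^d$ with $E=A$.

Assume now that (ii) fails. Then $q$ is odd, $\delta=2e$ for some integer $e$,
and $d$ divides $em$ for some odd $m$. Let $(\bG_1,F_1,s_1)$ be the triple of
Proposition \ref{counter} over $\mathbb F_{q^e}$, and let $(\bG,F)$ be its
restriction of scalars to $\Fq$. Thus $\bG=\bG_1\times\cdots\times\bG_e$, the
endomorphism $F$ permutes the factors cyclically, and $F^e$ acts on $\bG_1$ as
$F_1$. The order of $F$ on the Dynkin diagram is $2e=\delta$. Put
$s=(s_1,F(s_1),\ldots,F^{e-1}(s_1))\in\bG^F$.

An $F^d$-stable complement in $C_\bG(s)$ would be $F^{em}$-stable. Take its
subgroup lying above $A_1\times1\times\cdots\times1$, where $A_1$ is the group
of components of $C_{\bG_1}(s_1)$, and project it to $\bG_1$. The result would
be an $F_1^m$-stable complement in $C_{\bG_1}(s_1)$, contrary to Proposition
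\ref{counter}. So (i) fails.\qed

\end{document}
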